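\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\lie}{\mathfrak}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

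\title{The longest restricted Weyl element on $L$-invariant vectors:\\ classification for all real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the centralizer of a maximal split torus in a simple real Lie group, and let $w_0$ be the longest element of the restricted Weyl group. For every such group and every irreducible finite-dimensional representation $V$, we decide whether $w_0$ acts on $V^L$ by $+\Id$, by $-\Id$, or with both eigenvalues. The split case is a theorem of Le Floch and Smilga. We obtain Smilga's conjecture that a scalar action on $V^L\neq0$ forces the highest weight to involve at most three fundamental weights. We also establish, with some corrections, his conjectural lists for orthogonal and exceptional groups, and we settle types $A$ and $C$, where no general list had been proposed.
\end{abstract}

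\section{Introduction and main theorem}

Let $\lie g_{\mathbb R}$ be a simple real Lie algebra, and let $G$ be the simply connected complex group of its complexification. Fix a Cartan subspace $\lie a$, a Cartan subalgebra containing it, and compatible positive systems. The centralizer $L$ of $\lie a$ in $G$ is a connected Levi subgroup, whose simple roots are the black nodes of the Satake diagram. Let $W$ be the restricted Weyl group and $w_0$ its longest element.

We follow the conventions of \cite{Bou} and write a dominant weight as $\lambda=\sum c_i\vp_i=\sum\lambda_ie_i$. Its \emph{support} is $\{i:c_i\ne0\}$, and it is \emph{radical} if it lies in the root lattice. The irreducible complex representation of highest weight $\lambda$ is $V_\lambda$, and its dual is $V_{\lambda^*}$.

\begin{definition}
Let $\Sigma(\lambda)\subset\{\pm1\}$ be the set of eigenvalues of $w_0$ on $V_\lambda^L$, and put $\M=\{\lambda:V_\lambda^L\ne0\}$. A weight $\lambda\in\M$ is \emph{pure of sign $\sigma$} if $\Sigma(\lambda)=\{\sigma\}$, and \emph{mixed} if $\Sigma(\lambda)=\{\pm1\}$.
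\end{definition}

\begin{remark}\label{rem:split}
After multiplication by an element of $L$, a representative of $w_0$ represents the longest element of the Weyl group of $G$. So we are restricting the usual involution of the zero-weight space to the subspace $V_\lambda^L$. In particular, a weight of $\M$ that is pure for the split form is pure, with the same sign. For quasi-split algebras (including complex ones, where one takes a tensor product) the two spaces coincide, and \cite{LS} gives the answer. For compact algebras $\M=\{0\}$. Up to isomorphism, the other algebras are those of Table~\ref{tab}.
\end{remark}

The question comes from Smilga's criterion \cite{S1}: if $w_0$ acts nontrivially on $V^L$, then some free group with Zariski-dense linear part acts properly on the affine space $V$. Le Floch and Smilga \cite{LS} classified the pure weights of split algebras. Smilga posed the general problem in \cite{S2}, solved it for $\so(1,q)$ in \cite{S5}, and conjectured the answer for orthogonal and exceptional algebras in \cite{S4}. There he reports computer checks in bounded rank, with purity tested for bounded coefficients. We do not use those checks. We do use \cite{LS} and the following description of $\M$.

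\begin{theorem}[\cite{S3}]\label{thm:M}
For the algebras of Table~\ref{tab}, $\M$ consists of the radical dominant weights that satisfy:
\begin{itemize}
\item $\lambda_{q-p}\ge0\ge\lambda_{2p+1}$ for $\su(p,q)$;
\item $\sum_{i=2}^{n+1}\lambda_i\ge0\ge\sum_{i=n}^{2n-1}\lambda_i$ for $\sll(n,\HH)$;
\item $\lambda_{2p+1}=0$ for $\so(p,q)$, together with $\lambda_{q-p}>0$ if $\sum\lambda_i$ is odd;
\item $\lambda_{4p+1}=0$ for $\spp(p,q)$.
\end{itemize}
In the last two cases coordinates beyond the rank are zero. For the other algebras there is no further condition.
\end{theorem}

The table uses the following notation, in which $x,y,k$ are nonnegative integers.
\begin{itemize}
\item $\mathcal P_s$ is the set of pure weights of $\sll(s,\mathbb R)$, with sign $\sigma$. By \cite{LS} it consists of $xs\vp_1$ and $xs\vp_{s-1}$, of sign $(-1)^{x\lfloor s/2\rfloor}$, and for $s=4$ also of $2x\vp_2$, of sign $+1$.
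\item In types $B,C,D$ we view $\lambda\in\M$ as a partition, taking the absolute value of the last coordinate in type $D$. Its size is $|\lambda|$, its columns have heights $\lambda'_1\ge\lambda'_2\ge\cdots$, and $[j]=e_1+\dots+e_j$ is a column of height $j$.
\item $\mathcal C_h$ is the set of partitions $y[h]+\kappa$, where $\kappa$ is one of $x[1]$, $x[h-1]$, $2[2]$, $2[h-2]$ or a single column of height at most $h$.
\item For $\so(p,q)$, the partition $\lambda^a$ is obtained by changing the first column height to $p+q-\lambda_1'$. We put $\tilde\lambda=\lambda$ if $|\lambda|$ is even, and $\tilde\lambda=\lambda^a$ otherwise.
\end{itemize}

\begin{theorem}\label{main}
Let $\lie g_{\mathbb R}$ be one of the algebras of Table~\ref{tab}, and let $\lambda$ be a dominant weight.
\begin{enumerate}
\item[(i)] If $\lambda$ fails the conditions of Theorem~\ref{thm:M}, then $\Sigma(\lambda)=\emptyset$.
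\item[(ii)] If $\lambda\in\M$ is listed in the table, then it is pure of the indicated sign.
\item[(iii)] Every other nonzero $\lambda\in\M$ is mixed.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\caption{The pure weights. Only weights in $\M$ are meant, and $0$ is always pure of sign $+1$. Rows marked ``also'' are additional, and a blank sign repeats the one above. We take $1\le p\le q$. For $\so^*(2n)$ the black nodes are $\alpha_1,\alpha_3,\dots,\alpha_{2\lfloor n/2\rfloor-1}$.}\label{tab}
\centering\small\medskip
\begin{tabular}{l>{\raggedright\arraybackslash}p{8.2cm}l}
\toprule
$\lie g_{\mathbb R}$&Weights $\lambda$&Sign\\\midrule
$\su(p,q)$, $q\ge p+2$&$\lambda$ or $\lambda^*$ is $(\alpha,0,\dots,0,(-k)^{2p})$, where $\alpha$ is a partition and $\mu=(\alpha_1-k,\dots,\alpha_{2p}-k)\in\mathcal P_{2p}$&$\sigma(\mu)$\\\midrule
$\sll(n,\HH)$, $n\ge3$&$\lambda$ or $\lambda^*$ is $((n-1)k,\mu,(-k)^{n-1})$ with $\mu\in\mathcal P_n$&$(-1)^{k\lfloor n/2\rfloor}\sigma(\mu)$\\
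\quad also, $n=3$&$\lambda$ or $\lambda^*$ is supported in $\{1,3\}$, $\{1,4\}$ or $\{2,3\}$&$(-1)^{(c_1+c_3+c_5)/2}$\\
\quad also, $n=4$&$x\vp_3$, $x\vp_4$, $x\vp_5$&$+1$\\\midrule
$\so(p,q)$, $q\ge p+3$&$\tilde\lambda\in\mathcal C_{2p}$, except when $p+q\equiv2\pmod4$ and $q-p\le\lambda_1'<(p+q)/2$&$(-1)^{\tilde\lambda_2+\tilde\lambda_4+\cdots}$\\
\quad also, $p=2$&$\tilde\lambda=x[2]+y[4]$&\\\midrule
$\spp(p,q)$, $q\ge2$&$\lambda\in\mathcal C_{4p}$&$(-1)^{(c_1+c_3+\cdots)/2}$\\
\quad also, $p=1$&$c_1c_2c_3=0$&\\
\quad also, $p=2$&$y[8]$ plus one of $x[2]$, $x[6]$, $2[3]$, $2[4]$, $2[5]$&\\
\quad also, $p=3$&$2[q+3]$&\\
\quad also, $\spp(2,2)$&$x[4]$, $x[4]+[2]$, $x[1]+[3]$, $4[3]$&\\
\quad also, $\spp(2,3)$&$4[5]$&\\
\quad also, $\spp(3,3)$&$2[3]$, $2[4]$, $2[5]$&\\
\quad also, $\spp(4,4)$&$2[8]$&\\\midrule
$\so^*(2n)$, $n\ge5$&$x\vp_1$&$(-1)^{\lambda_2+\lambda_4+\cdots}$\\
\quad also, $n$ even&$\vp_j$ ($j$ even), $2\vp_2$, $2\vp_{n-1}$, $2\vp_n$&\\
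\quad also, $n=5$&$x\vp_4$, $x\vp_5$&\\
\quad also, $n=6$&$x\vp_2$, $x\vp_5$&\\\midrule
E\,III&$x\vp_1$, $x\vp_6$&$+1$\\
E\,IV&$x\vp_4+y\vp_i$ with $i\in\{1,3,5,6\}$&$(-1)^{c_3+c_4+c_5}$\\
E\,VI&$\vp_1$, $2\vp_1$, $\vp_6$, $2\vp_7$&$(-1)^{c_1+c_7/2}$\\
E\,VII&$x\vp_1$, $\vp_6$, $2\vp_7$&$(-1)^{c_1+c_7/2}$\\
E\,IX&$\vp_1$, $\vp_8$, $2\vp_8$&$(-1)^{c_8}$\\
F\,II&$c_3c_4=0$&$(-1)^{c_1+c_2+c_3}$\\\bottomrule
\end{tabular}
\end{table}

Together with Remark~\ref{rem:split}, this covers every simple real Lie algebra. Inspection of the list gives a conjecture of \cite{S2}.

\begin{corollary}
For any simple real Lie algebra, the support of a pure weight has at most three elements.
\end{corollary}

\begin{example}
The weight $4\vp_{11}$ of $\spp(3,9)$ is singled out in \cite{S2} as beyond the reach of computation. It belongs to $\mathcal C_{12}$, so it is pure of sign $+1$.
\end{example}

\begin{remark}
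The tables printed in \cite{S4} need some corrections. For E\,IV, $\vp_2$ must be replaced by $\vp_4$: in the adjoint representation $w_0$ acts as a reflection of $\lie a$. The weights $4\vp_{n-1}$ and $4\vp_n$ of $\so^*(2n)$, for even $n\ge8$, are mixed. Some coefficients must also be adjusted; for instance $\vp_1+2\vp_3$ is mixed for $\so(2,5)$, and $2\vp_7$ is pure in type $E_7$. Finally, the half-spin nodes of $\so^*(12)$ are labelled there in the opposite way.
\end{remark}

Point (i) is Theorem~\ref{thm:M}. Section~\ref{sec:branch} collects models for $V_\lambda^L$. Section~\ref{sec:cartan} starts from the Cartan product argument of \cite{LS,S2}, credited there to Vinberg, and adds our main tool: for a pure weight, $w_0$ must permute the prime factors of each invariant. Points (ii) and (iii) are proved in Sections~\ref{sec:pure} and~\ref{sec:mixed}.

\section{Branching rules that compute the signs}\label{sec:branch}

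Characters of $L$ are written additively. We let $V_\lambda^\chi$ be the subspace on which $L$ acts by $\chi$, and call its nonzero elements \emph{semi-invariants}. If there are any, we say that $\chi$ \emph{occurs in} $\lambda$. The characters occurring in $\lambda$ form a $W$-stable set. When $L$ has blocks $\GL_2$, we write $\eps_a$ for the determinant of the $a$-th block. Throughout, $m=q-p$, and $S_\kappa$ is a Schur functor. Note that $\Sigma(\lambda^*)=\Sigma(\lambda)$.

We often restrict to a reductive subgroup $H$ that contains $L$ and a representative of $w_0$. Then $\Sigma(\lambda)$ is the union of the corresponding sets for the constituents of $V_\lambda|_H$. Every extremal weight of $V_\lambda$ is extremal in some constituent. A split factor $\SL_2$ of $H$ contributes the sign $(-1)^s$ in integer spin $s$.

For the fundamental theorems of invariant theory and the classical dualities we refer to \cite{Howe}. We also use two facts on tensor products. First, the multiplicity of $V_{\beta+\gamma}$ in $V_\beta\otimes V$ is the dimension of the space of vectors of weight $\gamma$ in $V$ killed by $E_i^{\langle\beta,\alpha_i^\vee\rangle+1}$ for every simple root vector $E_i$ \cite{PRV}. Second, $V_\beta\otimes V_\gamma$ contains the module of extremal weight $\beta+w\gamma$, for every Weyl group element $w$ (the PRV theorem \cite{Kum}).

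\subsection{Invariants of the compact factor}\label{ss:compact}

For $\su(p,q)$, let $\alpha$ and $\beta$ be the partitions formed by the positive and the negative coordinates of $\lambda\in\M$, and put $k=\beta_1$. The $\GL_{2p}$-module $V_\lambda^{\GL_m}$ is $\det^{-k}$ times the skew Schur module of shape $(\lambda+k)/(k^m)$. This shape has a \emph{right part}, with columns of heights $\alpha'_c$ starting in row $1$. It has a \emph{left part}, with columns of heights $2p-\beta'_c$ starting in row $m+1$. The space $V_\lambda^L$ is the zero-weight space of this module, and $w_0$ acts as the longest element for $\GL_{2p}$.

Now let $X=E\oplus E'$ be an orthogonal decomposition of a quadratic or symplectic space, with $\dim E'=d$. Write $K(X)$ for the full isometry group and $X_\kappa$ for its irreducible module labelled by a partition $\kappa$.

\begin{lemma}\label{lem:schur}
The $K(E)$-module $X_\kappa^{K(E')}$ is a quotient of $S_\kappa E$. It equals $S_\kappa E$ if $\kappa_2'\le d$ in the orthogonal case, and if $\kappa'_1\le d+1$ in the symplectic case.
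\end{lemma}

\begin{proof}
The polynomials on $X^k$ modulo the scalar products form $\bigoplus X_\kappa\otimes S_\kappa\CC^k$. In this ring the scalar products of the $E'$-components are the negatives of those of the $E$-components. By the first fundamental theorem, its $K(E')$-invariants are therefore a quotient of $\CC[E^k]=\bigoplus S_\kappa E\otimes S_\kappa\CC^k$. By the second, the kernel is generated by minors of $\GL_k$-type $(2^{d+1})$, or by Pfaffians of type $(1^{d+2})$. So it only involves partitions containing that diagram.
\end{proof}

For $\so(p,q)$, take $E=\CC^{2p}$ and let $T$ be the maximal torus of $\SO(E)$. Splitting the $\SO(m)$-invariants according to the character of $\Or(m)$ gives, for $\lambda\in\M$,
\begin{equation}\label{eq:so}
V_\lambda^L\simeq X_{\tilde\lambda}^{T\times\Or(m)}\oplus X_{\lambda^a}^{T\times\Or(m)},
\end{equation}
where the second summand is included only if $p+q$ is even and $m\le\lambda_1'<(p+q)/2$. On both summands $w_0$ acts as the involution of $E$ that exchanges the basis vectors of weights $\pm e_a$.

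Apply this to $\Spin(5)=\Sp(4)\supset\GL_2$. The $\Sp(4)$-module $(u,v)$ is the $\Spin(5)$-module $(\frac{u+v}2,\frac{u-v}2)$, and we find:
\begin{equation}\label{eq:block}
\text{$\det^k$ occurs in $(u,v)$, once, iff $u\equiv v\equiv k\bmod2$ and $|k|\le v$;}
\end{equation}
for $k=0$ the sign is $(-1)^{(u-v)/2}$.

\begin{lemma}\label{lem:sp1}
For $\spp(1,q)$ with $q\ge2$, a weight $\lambda\in\M$ is mixed if $c_1c_2c_3\ne0$, and is pure of sign $(-1)^{(c_1+c_3)/2}$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:schur}, $V_\lambda^{\Sp(2m)}=S_\lambda\CC^4$. As an $\SO(6)$-module this has highest weight $(\mu_1,\mu_2,\mu_3)=(c_2+\frac{c_1+c_3}2,\frac{c_1+c_3}2,\frac{c_1-c_3}2)$. Its $\SO(5)$-types are the $(a,b)$ with $\mu_1\ge a\ge\mu_2\ge b\ge|\mu_3|$. Such a type contributes if $a\equiv b\bmod2$, with sign $(-1)^b$. The type $(\mu_2,\mu_2)$ is always present. The other sign occurs exactly when both $a$ and $b$ can take two values.
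\end{proof}

\subsection{A matrix model for $\spp(p,p)$ and $\so^*(4p)$}\label{ss:matrix}

Here $L=\GL_2^p$, and $X$ is a sum of $p$ blocks $\CC^2\oplus\CC^{2*}$. The $L$-invariants of $k$ vectors are generated by the entries of $k\times k$ matrices $Z_a=S_a+A_a$ of rank at most $2$. The matrix $Z_a$ records the pairings in the $a$-th block, $S_a$ is symmetric and $A_a$ is skew. To obtain $\bigoplus V_\lambda^L\otimes S_\lambda\CC^k$ one imposes $\sum A_a=0$ in the symplectic case and $\sum S_a=0$ in the orthogonal case. The element $w_0$ negates the $S_a$ in the first case and the $A_a$ in the second.

Take $k=2$, so that the rank condition is empty. For $\SL_2$ the $A_a$ are scalars and the $S_a$ are vectors of $\CC^3$. The weights $x[2]$ correspond to $\SL_2$-invariants. These are generated by the $A_a$, the scalar products of the $S_a$ and their determinants. The weight $2[1]+[2]$ is realized by $A_1S_1$ and by $S_1\wedge S_2$. Hence:
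\begin{itemize}
\item $x[2]$ is pure for $\spp(2,2)$, and pure of sign $(-1)^x$ for $\so^*(12)$. The same argument, without the relation, shows that $S_{x[2]}\CC^8$ is pure for $\GL_2^2\subset\Sp(8)$.
\item $3[2]$ is mixed for $\spp(p,p)$ with $p\ge3$, and for $\so^*(4p)$ with $p\ge4$.
\item $2[1]+[2]$ is mixed for $\spp(p,p)$ with $p\ge2$, and for $\so^*(4p)$ with $p\ge3$.
\end{itemize}

\subsection{Skew duality for $\spp(p,q)$}

Put $n=p+q$, so that $L=\GL_2^p\times\Sp(2m)\subset\Sp(2n)$. For a partition $\lambda$ with at most $\ell$ columns, put $\lambda^\dagger=(n-\lambda'_\ell,\dots,n-\lambda'_1)$. By skew duality \cite{Howe,HLLS}, the multiplicity of $\bigotimes V_{\mu_i}$ in the restriction of $V_\lambda$ to $\prod\Sp(2n_i)$ equals that of $\lambda^\dagger$ in the $\Sp(2\ell)$-module $\bigotimes\mu_i^\dagger$. Here $\mu_i^\dagger$ is formed with $n_i$ in place of $n$. With \eqref{eq:block}, this gives for $\chi=\sum\chi_a\eps_a$
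\begin{equation}\label{eq:dual}
V_\lambda^\chi\simeq\Hom_{\Sp(2\ell)}\bigl(\lambda^\dagger,B_{\chi_1}\otimes\dots\otimes B_{\chi_p}\otimes(m^\ell)\bigr),\qquad B_k=\bigoplus(2^{\ell-u},1^{u-v},0^v).
\end{equation}
The sum runs over $\ell\ge u\ge v\ge|k|$ with $u\equiv v\equiv k\bmod2$, and the summands of $B_0$ carry the signs $(-1)^{(u-v)/2}$.

\begin{lemma}\label{lem:sp2}
Let $p\ge2$. Put $\pi=p+1$ if $m>0$ and $\pi=p$ if $m=0$. Let $[i]+[j]\in\M$ with $i\ge j\ge0$.
\begin{enumerate}
\item[(a)] We have $(-1)^j\in\Sigma([i]+[j])$.
\item[(b)] Put $\pi_0=3$ if $i>j$, $\pi_0=4$ if $i=j<n$, and $\pi_0=5$ if $i=j=n$. If $\pi<\pi_0$, then $[i]+[j]$ is pure. If $\pi\ge\pi_0$, it is mixed provided that $1\le j<i<4p$ or $3\le i=j\le4p-3$.
\item[(c)] Let $j$ be even. Then $\eps_1$ occurs in $[j]$ for $2\le j\le4p-2$, except for $j=4$ in $\spp(2,2)$. Also $\eps_1+\eps_2$ occurs in $[j]$ for $4\le j\le4p-4$, except for $j=6$ in $\spp(3,3)$.
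\item[(d)] Let $j$ be odd with $3\le j\le4p-3$. Then $\dim V_{2[j]}^{\eps_1}\ge2$, except for $j=3$ in $\spp(2,2)$ and $j=5$ in $\spp(2,3)$. In these two cases both $\eps_1$ and $\eps_1+\eps_2$ occur in $2[j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell=1$ we have $B_0=S^2\CC^2$ and $B_{\pm1}=\CC$, so (c) is the Clebsch--Gordan rule.

For $\ell=2$ we pass to $\SO(5)$. Let $H_d$ be the harmonic polynomials of degree $d$. Then $B_0=H_0\oplus H_1\oplus H_2$ with signs $(-1)^d$, while $B_{\pm1}=\Lambda^2\CC^5$ and $(m^2)=H_m$. The weight $\lambda^\dagger$ becomes $(a,b)=(n-\frac{i+j}2,\frac{i-j}2)$. An $\Or(5)$-type $\kappa$ in $B_0^{\otimes p}\otimes H_m$ contributes the sign $(-1)^{|\kappa|+m}$. So the partition $(a,b)$ gives $(-1)^j$. The opposite sign comes from the associated partition $(a,b,1)$, $(a,1,1,1)$ or $(1^5)$, which has $\pi_0$ rows. A product of $\pi$ symmetric powers has no constituent with more than $\pi$ rows, and this proves the purity in (b).

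Conversely, we claim that $\kappa$ occurs in $B_0^{\otimes s}\otimes H_m$ if
\begin{equation}\label{eq:fill}
\kappa_1'\le s+\min(m,1),\qquad\kappa_2'\le s,\qquad|\kappa|-\kappa_1+|\kappa_1-m|\le2s.
\end{equation}
View this module as the functions of null vectors $x_0,\dots,x_s$ that have degree $m$ in $x_0$ and degree at most $2$ in each of the others. Take the product of one leading minor for each column of $\kappa$ and of $\max(m-\kappa_1,0)$ scalar products. Put $x_0$ in all the scalar products and in the first $\min(m,\kappa_1)$ minors. Fill the remaining $|\kappa|-\kappa_1+|\kappa_1-m|$ places cyclically with $x_1,\dots,x_s$. By \eqref{eq:fill}, no factor has a repeated vector and no $x_t$ with $t\ge1$ is used more than twice. The null cone is irreducible, so the product is a nonzero highest weight vector of type $\kappa$.

Since $a-m=2p-\frac{i+j}2$, the case $s=p$ gives (a) and the rest of (b). For (d), take $s=p-1$ and count the constituents of $\Lambda^2\CC^5\otimes H_a$. If $a\ge1$, use $\kappa=(a)$ and $(a,1)$. If $a=0$, use $\kappa=(1,1)$ and $(1,1,1)$. Both satisfy \eqref{eq:fill}, except that the second fails in the two stated cases. In these cases $\eps_1+\eps_2$ occurs because $H_1\subset\Lambda^2\CC^5\otimes\Lambda^2\CC^5$.
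\end{proof}

\subsection{Skew duality for $\so^*(4p)$}

\begin{lemma}\label{lem:sostar}
Let $i\ge j$ be odd and less than $2p$. For $\so^*(4p)$, the weight $[i]+[j]$ is mixed if $i>j$, and also if $i=j\ge3$ and $p\ge3$.
\end{lemma}

\begin{proof}
The same reciprocity holds between $\Or(2n)$ and $\so(2\ell)$ \cite{Howe}. Take $\ell=2$, and label $\so(4)$-modules by pairs of spins. The $\Or(4)$-types with at most two columns that have a $\GL_2$-invariant are $\emptyset$, $(1^4)$, $(2,2)$ and $(1,1)$. Each has one invariant, and the signs are $+,+,+,-$. They correspond to the spins $(2,0)$, $(0,2)$, $(0,0)$ and $(1,1)$. So we must find the spins $(s,t)=(2p-\frac{i+j}2,\frac{i-j}2)$ in a product of $k$ factors $(1,1)$, $x$ factors $(2,0)$ and $y$ factors $(0,2)$, with $k+x+y\le p$, for both parities of $k$.

If $i>j$, then $s,t\ge1$ and $s+t\le2p-1$ is odd. Take $(k,x,y)=(1,\lfloor\frac s2\rfloor,\lfloor\frac t2\rfloor)$ and $(2,\lfloor\frac{s-1}2\rfloor,\lfloor\frac{t-1}2\rfloor)$. If $i=j\ge3$, then $t=0$ and $s\le2p-3$ is odd. Take $(2,\frac{s-1}2,0)$ and $(3,\max(\frac{s-3}2,0),0)$.
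\end{proof}

\subsection{The algebras $\sll(n,\HH)$}

Here $L=\GL_2^n\cap\SL_{2n}$, and $W=\mathfrak S_n$ permutes the blocks. Let $k=-\lambda_{2n}$, and suppose that $\lambda+k$ has at most $\rho$ rows. Then $(\GL,\GL)$-duality gives a $W$-isomorphism
\begin{equation}\label{eq:slH}
V_\lambda^L\simeq\Hom_{\GL_\rho}\bigl(S_{\lambda+k}\CC^\rho,(S_{(k,k)}\CC^\rho)^{\otimes n}\bigr).
\end{equation}
For a set $S$ of blocks put $\chi_S=\sum_{a\in S}\eps_a$. For a partition $\mu$ of $2s$, let $\delta(\mu)=\dim V_\mu^{\chi_S}$, where $|S|\equiv s\bmod n$. Write $h(j,t)=\vp_j+t\vp_1$.

\begin{lemma}\label{lem:slH}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] If $j+t=2s\le2n$, then $\delta(h(j,t))=\binom{s-1}t$. If $s=n$ and $1\le t\le n-2$, then $h(j,t)$ is mixed.
\item[(b)] Let $\mu=\vp_i+\vp_j$ with $i,j$ odd and $3\le j\le i\le2n-3$. Then $\delta(\mu)\ge2$, except that $\delta(2\vp_3)=\delta(2\vp_{2n-3})=1$. If $i+j=2n\ge8$, then $\mu$ is mixed.
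\end{enumerate}
\end{lemma}

\begin{proof}
(a) A basis of the $\chi_S$-semi-invariants of $S^t\CC^{2n}\otimes\Lambda^j\CC^{2n}$ is given by choosing the $t$ blocks of $S$ that contribute one vector to each factor. So this space is $\Lambda^t\CC^s$ as an $\mathfrak S_s$-module. The tensor product is the sum of $h(j,t)$ and $h(j+1,t-1)$. By induction on $t$, the hook $h(j,t)$ receives the $t$-th exterior power of the reflection representation. For $s=n$, the element $w_0$ has both eigenvalues on the reflection representation, hence also on its powers with $1\le t\le n-2$.

(b) Put $s=\frac{i+j}2$ and $s'=\min(s,2n-s)$. By skew $(\GL_{2n},\GL_2)$-duality, $\delta(\mu)$ is the multiplicity of spin $\frac{i-j}2\le s'-3$ in the $s'$-th tensor power of spin $1$. It is $1$ for $s'=3$ and at least $2$ for $s'\ge4$. If $s=n\ge4$, group the factors into the pairs exchanged by $w_0$. In each pair, spin $2$ is symmetric and spin $1$ is skew. Spin $n-j$ occurs when all pairs have spin $2$, and also when one of them is changed to spin $1$.
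\end{proof}

\section{Cartan product: prime factors of invariants}\label{sec:cartan}

Let $U$ be a maximal unipotent subgroup of $G$. The ring $R=\CC[G/U]=\bigoplus V_\lambda$ is graded by $\lambda$, and it is factorial because $G$ is simply connected \cite{PV}. As in \cite{LS,S2}, multiplying eigenvectors gives
\begin{equation}\label{eq:prod}
\Sigma(\lambda)\Sigma(\mu)\subset\Sigma(\lambda+\mu).
\end{equation}
We say that $\lambda$ \emph{contains} $\mu$ if $\lambda-\mu\in\M$. A weight containing a mixed weight is mixed. We can likewise multiply highest weight vectors for a subgroup $H$, and the $H$-types then add.

Since $L$ is connected, the prime factors of a semi-invariant are homogeneous semi-invariants. Call $\mu\ne0$ an \emph{atom} if it is not the sum of two nonzero dominant weights that both have semi-invariants. Every semi-invariant in $V_\mu$ is then prime. Fundamental weights are atoms.

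\begin{lemma}\label{lem:ufd}
Let $f_i\in V_{\mu_i}$ be prime semi-invariants whose characters add up to zero. If $\sum\mu_i$ is pure, then the normal subgroup $N\subset W$ generated by $w_0$ preserves the multiset of lines $\CC f_i$.
\end{lemma}

\begin{proof}
The product $\prod f_i$ is $L$-invariant, so each element of $N$ multiplies it by a scalar. Now use unique factorization.
\end{proof}

\begin{corollary}\label{cor:abc}
Let $\mu,\nu,\mu_i$ be atoms.
\begin{enumerate}
\item[(A)] If $\mu\ne\nu$, $w_0\chi\ne\chi$, $\chi$ occurs in $\mu$ and $-\chi$ occurs in $\nu$, then $\mu+\nu$ is mixed.
\item[(B)] If $w_0\chi=-\chi\ne0$ and $\dim V_\mu^\chi\ge2$, then $2\mu$ is mixed.
\item[(C)] If $\chi_i$ occurs in $\mu_i$, $\sum\chi_i=0$, and the multiset $\{\chi_i\}$ is not $w_0$-stable, then $\sum\mu_i$ is mixed.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ufd}. For (B), use $f$ and $w_0f'$, where $f,f'\in V_\mu^\chi$ are independent.
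\end{proof}

When $w_0$ negates all characters, (C) applies to any three nonzero characters with sum zero.

Primality can also prove purity. For a set $J$ of nodes, let $Y_J$ be the flag variety whose line bundles correspond to the weights supported in $J$. Let $d(J)$ be the transcendence degree of $\CC(Y_J)^L$.

\begin{lemma}\label{lem:pencil}
Suppose that $d(J)\le1$. Let $\mu$ be supported in $J$, and let $f,g\in V_\mu^L$ be independent eigenvectors of the same sign, such that $f-tg$ is prime for all $t\ne0$. Then every $\lambda\in\M$ supported in $J$ is pure.
\end{lemma}

\begin{proof}
Any $\phi\in\CC(Y_J)^L$ is algebraic over $\CC(f/g)$. The general fibre of $f/g$ is irreducible, so $\phi$ is constant on it, and $\phi\in\CC(f/g)$. Thus $w_0$ fixes $\phi$. Apply this to the ratio of two eigenvectors in $V_\lambda^L$.
\end{proof}

\section{Proof of (ii): the listed weights are pure}\label{sec:pure}

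\subsection{The algebras $\su(p,q)$ and $\so(p,q)$}\label{ss:soPure}

For $\su(p,q)$, if $\beta=(k^{2p})$ then the left part of the skew shape is empty. So $V_\lambda^{\GL_m}$ is irreducible of highest weight $\mu$, and the split case applies.

For $\so(p,q)$, let $\kappa\in\mathcal C_{2p}$. Up to duality and a power of the determinant, $S_\kappa E$ lies in $S^xE$, $\Lambda^jE$ or $S^2\Lambda^2E$. On the zero-weight space of each of these, $w_0$ multiplies all monomials by the same sign, as in \cite[\S3]{LS}. For $p=2$ the same holds for $S^x\Lambda^2E$. Indeed, a monomial of weight zero is then a product of vectors of weight zero, of sign $-1$, and of pairs $f\cdot w_0f$. By Lemma~\ref{lem:schur}, the first summand of \eqref{eq:so} is pure for every listed weight.

To find the sign, multiply invariants taken from the subspaces $\Lambda^jE$. An even column $[j]$ gives $(-1)^{j/2}$, and two equal odd columns give $f\cdot w_0f$, of sign $+1$. This is the sign in the table.

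If a listed weight has a second summand in \eqref{eq:so}, then $p+q\equiv0\bmod4$ and $3\le\lambda_1'<(p+q)/2\le2p-2$. So $\lambda=[j]$ and $\lambda^a=[p+q-j]$, and these have the same sign.

\subsection{The algebras $\spp(p,q)$}

Lemma~\ref{lem:sp1} settles $p=1$, so let $p\ge2$. By Lemma~\ref{lem:sp2}(a) and \eqref{eq:prod}, the sign in the table belongs to $\Sigma(\lambda)$ for every $\lambda\in\M$. Only purity remains to be proved.

For $\mathcal C_{4p}$, argue as above with $E=\CC^{4p}$. The listed weights with two columns are pure by Lemma~\ref{lem:sp2}(b). For $p=2$ and large $q$, Lemma~\ref{lem:schur} then shows that $S_{2[j]}E$ is pure. So are $S_{x[2]}E$, by \S\ref{ss:matrix}, and its dual $S_{x[6]}E$. Columns of height $8$ do not change these $\Sp(8)$-modules, and Lemma~\ref{lem:schur} gives the row $p=2$ for all $q$. The following weights are left.

\emph{The weights $x[4]$ and $x[4]+[2]$ of $\spp(2,2)$.} Here $\lambda^\dagger$ is trivial or adjoint. It suffices to show that it does not occur in $\beta\otimes\beta'$ for distinct summands $\beta,\beta'$ of $B_0$. If it did, $\beta'-\beta$ would be a root. Counted from the right, the coordinates of $\beta$ and $\beta'$ come in equal pairs. So this root would be $\pm(e_i+e_{i+1})$ with $\beta_i=\beta_{i+1}$. Its root vector is not killed by $E_i$, so the multiplicity is zero.

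\emph{The weight $4[5]$ of $\spp(2,3)$ and the weight $4[3]$ of $\spp(2,2)$.} By \eqref{eq:dual} they have the same invariants and signs. For the first, $\lambda^\dagger=0$, so its restriction to $\Sp(4)\times\Sp(6)$ is the sum of the $(u,v)\otimes(4,u,v)$. Only even $u,v$ contribute, and then one of $4-u$, $u-v$, $v$ is zero. By Lemma~\ref{lem:sp1} the sign is $(-1)^{(u-v)/2}(-1)^{(4-u+v)/2}=+1$.

\emph{The weights $x[1]+[3]$ of $\spp(2,2)$.} The ring of \S\ref{ss:matrix} is a quotient of $\CC[S_1,S_2,A]$. A highest weight vector of type $(x+1,1,1)$ in the latter is a polynomial in a vector $v$, alternating bilinear in two vectors $u,u'$, that vanishes for $u=v$. It is a combination of $A$, $S_av\wedge Av$ and $S_1v\wedge S_2v$, with coefficients polynomial in the $S_a(v,v)$. The last term is the only one of even degree in $A$, and it does not vanish for $u=v$. So it is absent, and the total degree in $S_1,S_2$ is fixed.

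\subsection{The algebras $\so^*(2n)$}

Remark~\ref{rem:split} and \S\ref{ss:matrix} cover everything except the half-spin families for $n=5,6$. For these we use the following rule \cite{Oka}. For $2a\le n$, the restriction of $(h^{n-1},\pm h)$ to $\SO(2a)\times\SO(2n-2a)$ is the sum of the $\mu\otimes(h^{n-2a},\mu^\pm)$. Here $\mu$ runs over the dominant weights with integer coordinates and $|\mu_1|\le h$, and $\mu^\pm$ has its last coordinate multiplied by $\pm1$. We also use the isomorphism $\so^*(8)\simeq\so(2,6)$, which exchanges $\vp_1$ and $\vp_4$.

For $n=5$, take $a=1$; radicality makes $h$ even. Only $\mu=0$ contributes. It gives $h\vp_3+h\vp_4$, which becomes $h[1]+\frac h2[4]$ for $\so(2,6)$ and is pure of sign $+1$.

For $n=6$ and $\lambda=2h\vp_5$, take $a=2$. Only $\mu=(x,x)$ contributes, with sign $(-1)^x$. Its partner $(h-x)\vp_2+2x\vp_3$ becomes $(h-x)[2]+x[4]$, which is pure of sign $(-1)^{h-x}$. The product is $(-1)^h$.

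\subsection{The algebras $\sll(n,\HH)$}

We use \eqref{eq:slH}. In the first row of the table, $\lambda_1+k=nk$ is as large as possible. So each factor $S_{(k,k)}\CC^{n+1}$ contributes only its top layer $S^k\CC^n$ for the first coordinate, and
\[V_\lambda^L\simeq\Hom_{\GL_n}\bigl(S_{\mu+k}\CC^n,(S^k\CC^n)^{\otimes n}\bigr).\]
As in \cite{Gay}, this is the weight space $(k^n)$ of $S_{\mu+k}\CC^n$. That is the zero-weight space of $V_\mu$, twisted by the $k$-th power of the sign character, as required.

Let $n=3$. For support in $\{1,3\}$ or $\{2,3\}$, take $\rho=3$. Then $S_{(k,k)}\CC^3$ is dual to $S^k\CC^3$. So $\dim V_\lambda^L$ is a weight multiplicity in a symmetric power of $\CC^3$ or of its dual, and is at most $1$. For support in $\{1,4\}$, take $\rho=4$ and use
\[S_{(k,k)}^{\otimes2}=\bigoplus(k+a,k+b,k-b,k-a),\qquad S^{c_1}\otimes S_{(k,k)}=\bigoplus(k+i,k,c_1-i,0).\]
Both sums are multiplicity-free, and a common $\SL_4$-type must have $2i=c_1$. So again $\dim V_\lambda^L\le1$. These weights are sums of $3\vp_2$, $3\vp_4$, $2\vp_1+\vp_4$, $3\vp_1+3\vp_3$ and $2\vp_3$. The first row gives the signs $+,+,-,-$ for the first four, and the invariant of $2\vp_3$ is a determinant, of sign $-$. Now apply \eqref{eq:prod}.

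Let $n=4$. For $x\vp_3$ we seek $\SL_3$-invariants of four covectors, of equal degrees. The only one is a power of the product of the four minors, and it is fixed by the even permutation $w_0$. For $x\vp_4$ we seek $\SO(6)$-invariants of four null vectors, of equal degrees. They are polynomials in $p_{12}p_{34}$, $p_{13}p_{24}$, $p_{14}p_{23}$, where the $p_{ab}$ are the scalar products. All are fixed by $w_0$.

\subsection{Exceptional algebras}\label{ss:excPure}

We use the following subgroups $H$, named by their relevant real forms:
\[\begin{array}{lll}
\text{E\,III: }\so(2,8)+\text{centre},&\text{E\,IV: }\so(1,9)+\text{centre},&\text{F\,II: }\so(1,8),\\
\text{E\,VI: }\so^*(12)+\sll(2,\mathbb R),&\text{E\,VII: }\so(2,10)+\sll(2,\mathbb R),&\text{E\,IX: }\so(4,12).
\end{array}\]
Decompositions of small representations can be found in \cite{MP}. Remark~\ref{rem:split} covers E\,VI, E\,IX, and the weights $\vp_6$, $2\vp_7$ of E\,VII.

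\emph{E\,III.} Restricting sections to the big cell embeds $V_{x\vp_1}$ in $\CC[\CC^{16}]$. The $\Spin(10)$-types of this algebra are the sums of a multiple of $\vp_1$ and a multiple of one half-spin weight \cite{Bri}. Invariants for $\so(2,8)$ require $\lambda_5=0$. This leaves the multiples of $\vp_1$, which have sign $+1$.

\emph{E\,VII.} Take the $\SL_2$ factor of $H$ along the highest root $\vp_1$. The big cell of $Y_{\{1\}}$ is a Heisenberg group $\CC^{32}\oplus\CC$, and the highest root subgroup acts by translating the centre. So an $H$-constituent of $V_{x\vp_1}$, of $\Spin(12)$-type $\mu$ and spin $x-d/2$, gives a copy of $\mu$ in $S^d\CC^{32}$. By \cite{Bri} (see also \cite{LM}), the highest weight vectors of $\CC[\CC^{32}]$ form a polynomial algebra. Its generators have degrees $1,2,3,4,4$ and weights $\omega,\vp_2,\omega,\vp_4,0$, where $\omega$ is a half-spin weight. Invariants for $\so(2,10)$ require $\mu_5=0$. Hence $\mu=a[2]+b[4]$ and $d\equiv2a\bmod4$. This $\mu$ is pure of sign $(-1)^a$, so the total sign is $(-1)^{x-d/2+a}=(-1)^x$.

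For the last two algebras we use Lemma~\ref{lem:pencil}. Since $\M$ has full rank, a Borel subgroup $B$ has finite generic stabilizers on $G/L$ \cite{Pan}. So for the set of all nodes, $d=\dim G/B-\dim L$. This is $24-22=2$ for F\,II and $36-30=6$ for E\,IV. Moreover, $\CC(Y_J)$ is algebraically closed in $\CC(Y_{J\cup\{j\}})$. Hence $d(J\cup\{j\})>d(J)$ as soon as some invariant function on $Y_{J\cup\{j\}}$ has a prime factor of degree $\vp_j$, where $j\notin J$.

\emph{F\,II.} Under $\Spin(9)$, the representations $V_{\vp_1},\dots,V_{\vp_4}$ decompose as
\[36+16,\qquad36+84+128+432+594,\qquad9+16+36+84+128,\qquad1+9+16.\]
Only $1$, $9$ and $36$ have $\Spin(7)$-invariants. So each $V_{\vp_i}^L$ is a line, and the signs are $-,-,-,+$. For $i=3,4$, the module $V_{\vp_i}$ has exactly three lines of semi-invariants. They are spanned by $z_i$, $f_i$ and $w_0f_i$, of characters $0$, $1$ and $-1$.

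Let $J=\{1,2,i\}$, and let $j$ be the remaining node. The function $f_j\cdot w_0f_j/z_j^2$ shows that $d(J)\le1$. Both $f_i\cdot w_0f_i$ and $z_i^2$ have sign $+1$. Up to scalars they are the only reducible invariants of degree $2\vp_i$. So Lemma~\ref{lem:pencil} applies, and \eqref{eq:prod} gives the sign.

\emph{E\,IV.} Under $\Spin(10)\times\CC^*$ we have $V_{\vp_1}=1_4+10_{-2}+16_1$. Its semi-invariants are $v_1\in1_4$ and $v_2,v_3\in10_{-2}$. Their characters $\chi_1,\chi_2,\chi_3$ add up to zero and are permuted by $W=\mathfrak S_3$, and $w_0$ fixes $v_1$ and exchanges $v_2,v_3$. So the $\chi_a$ occur in $\vp_1$ and $\vp_5$, and the $-\chi_a$ occur in $\vp_6$ and in $\vp_3$, as $V_{\vp_3}=\Lambda^2V_{\vp_1}$. The part of charge zero in $V_{\vp_4}=\Lambda^3V_{\vp_1}$ is
\begin{equation}\label{eq:e6}
V_{[2]}\oplus V_{[2]}\oplus V_{[4]}\oplus V_{[3]+[1]}.
\end{equation}
Hence $V_{\vp_4}^L$ has dimension $2$ and sign $-1$, and its nonzero elements are prime.

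By duality it suffices to treat $J=\{4,i\}$ with $i=1$ or $3$. We add the other four nodes one at a time, starting with $6$. For $j\notin\{2,4,i\}$, a ratio of two semi-invariants of degree $\vp_j$ becomes invariant after multiplication by a suitable ratio of degree $\vp_i$. For $j=2$, use the ratio of two invariants in the adjoint representation. So each step increases $d$.

The first step increases $d$ by at least $2$. Indeed, the fibres of $Y_{J\cup\{6\}}\to Y_J$ are projective planes, on which $V_{\vp_6}$ gives the linear forms. The determinant of the three semi-invariants on a fibre is the value of their exterior product, a nonzero element of $\Lambda^3V_{\vp_6}=V_{\vp_4}$. So they are independent on the general fibre.

Therefore $d(J)\le6-5=1$, and Lemma~\ref{lem:pencil} applies. The sign follows from \eqref{eq:prod}, since $v_1v_2v_3$ has sign $+1$ and $(v_1\wedge v_2)(v_1\wedge v_3)(v_2\wedge v_3)$ has sign $-1$.

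\section{Proof of (iii): the remaining weights are mixed}\label{sec:mixed}

In each case we take a pure weight $\lambda$ and show that it is listed. The letters (A), (B), (C) refer to Corollary~\ref{cor:abc}.

\subsection{The algebras $\su(p,q)$}

The highest constituent of the skew Schur module of \S\ref{ss:compact} has the same column heights as the skew shape. It must lie in $\mathcal P_{2p}$. So all columns of height other than $0$ and $2p$ have one height $t$, where $t\in\{1,2p-1\}$ or $t=p=2$. Replacing $\lambda$ by $\lambda^*$ changes $t$ to $2p-t$, so we may assume $t\le2\le m$.

Columns of height $2p$ have forced entries and can be deleted. Suppose that the two parts have $x>0$ and $y>0$ columns of height $t$. These two rectangles share no row, so the module is $V_{x\vp_t}\otimes V_{y\vp_t}$. It contains both $(x+y)\vp_t$ and $(x+y)\vp_t-\alpha_t$. For $p=1$ these have opposite signs. For $p\ge2$ the second is not in $\mathcal P_{2p}$; note that $x+y\ge2p$ when $t=1$. This contradicts purity. So $\alpha$ or $\beta$ is a rectangle with $2p$ rows, and $\lambda$ is listed.

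\subsection{The algebras $\so(p,q)$}

For $p=1$ every weight of $\M$ is listed, so let $p\ge2$. Spinorial representations have no $\Spin(m)$-invariants, so columns are atoms. A column of $\tilde\lambda$ of height $j<2p$ provides the semi-invariants in $\Lambda^jE$. Their characters include the $\pm e_a$ for odd $j$, and the $\pm e_a\pm e_b$ with $a\neq b$ for even $j$. The multiplicities are $\binom{p-1}{(j-1)/2}$ and $\binom{p-2}{j/2-1}$, which are at least $2$ if $3\le j\le2p-3$.

Among the columns of height less than $2p$, purity therefore excludes:
\begin{itemize}
\item two different heights of the same parity, by (A);
\item two odd columns and one even column, by (C) with $e_1$, $e_2$, $-e_1-e_2$;
\item two equal heights in $[3,2p-3]$, by (B);
\item three even columns when $p\ge3$, by (C) with $e_1-e_2$, $e_2-e_3$, $e_3-e_1$.
\end{itemize}
In each case the other columns have even total size and so provide an invariant. What remains is $\mathcal C_{2p}$, together with $x[2]+y[4]$ for $p=2$.

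Finally, suppose that $p+q\equiv2\bmod4$ and $m\le\lambda_1'<(p+q)/2$. Then $3\le\lambda_1'\le2p-2$, so the first column of $\lambda\in\mathcal C_{2p}$ is even. The products of \S\ref{ss:soPure} for $\lambda$ and for $\lambda^a$ then have opposite signs.

\subsection{The algebras $\spp(p,q)$}

By Lemma~\ref{lem:sp1} we may take $p\ge2$. Semi-invariants require even size, so even columns and sums of two odd columns are atoms. We first show that, for even $j\le4p-2$,
\begin{equation}\label{eq:extra}
2[1]+[j]\ \text{ and }\ 2[4p-1]+[j]\ \text{ are mixed, as are }\ 3[2]\ \text{ and }\ 3[4p-2]\ \text{ if }p\ge3,
\end{equation}
whenever these columns exist. Duality with $\ell=1$ shows that $V_{[j]}^{\Sp(2m)}$ contains the $\Sp(4p)$-type $[\min(j,4p-j)]$, for any $j\le4p$. Multiplying highest weight vectors reduces \eqref{eq:extra} to $3[2]$ and $2[1]+[j]$ in $\spp(p,p)$. The first was treated in \S\ref{ss:matrix}.

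For the second take $\ell=3$, so that $\lambda^\dagger=(n-1,n-1,n-j)$. The mixed weight $2[1]+[2]$ of $\spp(2,2)$ corresponds to $(3,3,2)$, and the trivial $\Sp(4)$-module to $(2,2,2)$. In $(3,3,2)\otimes(2,2,2)^{\otimes(p-2)}$, the vectors whose first two weight coordinates are maximal form $(S^2\CC^2)^{\otimes(p-1)}$ under the last simple $\SL_2$. Its highest weight vectors are highest for $\Sp(6)$. So $\lambda^\dagger$ occurs, and $\lambda$ is mixed, unless $p=2$ and $j=4$. In that case $\lambda^\dagger=(3,3,0)=(2,1,1)+(1,2,-1)$ occurs in $(2,1,1)^{\otimes2}$ by the PRV theorem. This gives the sign $+1$, while \eqref{eq:prod} gives $-1$. So \eqref{eq:extra} holds.

Now suppose that $(p,q)\ne(2,2)$. We may delete the columns of height $4p$ from $\lambda$. By Lemma~\ref{lem:sp2}(b) all odd columns have the same height. So $\lambda$ is a sum of atoms $[j]$ with $j$ even and $2[j]$ with $j$ odd. By Lemma~\ref{lem:sp2}(c,d), $\eps_1$ occurs in all these atoms other than $2[1]$ and $2[4p-1]$. Hence (A) and \eqref{eq:extra} show that $\lambda=x[j]$ for a single $j$.

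The cases $j\in\{1,2,4p-2,4p-1\}$ are settled by \eqref{eq:extra}. Let $3\le j\le4p-3$. Lemma~\ref{lem:sp2}(b) shows that $2[j]$ is mixed unless it is listed. It remains to bound $x$.
\begin{itemize}
\item For even $j$, the weight $3[j]$ is mixed by (C) with $\eps_1$, $\eps_2$, $-\eps_1-\eps_2$, except possibly for $3[6]$ in $\spp(3,3)$. There $\lambda^\dagger=0$. The module $(2,1,1)^{\otimes3}$ has an invariant by the PRV theorem, since $(2,1,1)+(-1,-2,1)=(1,-1,2)$. It has sign $-1$, so $3[6]$ is mixed too.
\item For odd $j$, the weight $4[j]$ is mixed by (B), except for $4[5]$ in $\spp(2,3)$. There $6[5]$ is mixed by (C).
\end{itemize}

It remains to treat $\spp(2,2)$. Put $\nu=[1]+[3]$, whose dual $\SO(5)$-type is $(2,1)$. This type occurs in $\Lambda^2\otimes H_1$, in $\Lambda^2\otimes H_2$ and in $\Lambda^2\otimes\Lambda^2$. So $\eps_1$ occurs in $[2]$, in $2[3]$ and twice in $\nu$, while $\eps_1+\eps_2$ occurs in $[4]$, $2[3]$ and $\nu$. By (A) and \eqref{eq:extra}, a pure weight cannot have both an even column and odd columns. Moreover $2[2]+[4]$ and $6[3]$ are mixed by (C), $2\nu$ by (B), and $\nu+2[3]$ by (A). Only listed weights remain.

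\subsection{The algebras $\so^*(2n)$}

Write $[n]^+=2\vp_n$ and $[n]^-=2\vp_{n-1}$. A weight of $\M$ is a sum of columns, with an even number of odd ones, in which $[n]^+$ and $[n]^-$ do not both appear.

\emph{Let $n=2p\ge6$.} By Lemma~\ref{lem:sostar}, all odd columns of $\lambda$ equal $[1]$. In $\Lambda\CC^4$, a block has semi-invariants of character $0$ in degrees $0,2,4$, with signs $+,-,+$, and of characters $\pm\eps_a$ in degree $2$. So the multiplicity of $\eps_1$ in $\Lambda^j\CC^{2n}$ is the coefficient of $t^{j-2}$ in $(1+t^2+t^4)^{p-1}$. For even $j$ with $2\le j<n$ it is positive, and it is at least $2$ if $j\ge4$. For $j=n$ it is $3$ if $p=3$, and at least $7$ if $p\ge4$. The Hodge star permutes the corresponding monomial lines and fixes only one of them. So $\eps_1$ occurs in $[n]^-$, at least twice if $p\ge4$.

The weight $[n]^-$ is an atom, because no weight of $V_{\vp_{n-1}}$ is orthogonal to all the black roots. In $\vp_n$, all the characters $\frac12\sum\pm\eps_a$ occur. We conclude as follows.
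\begin{itemize}
\item Two different even columns have a mixed sum. Use (A), or use (C) if one of them is $[n]^+$.
\item By (B), $2[j]$ is mixed for even $j$ with $4\le j<n$, and $2[n]^-$ is mixed for $p\ge4$.
\item The weight $2[n]^+=4\vp_n$ is mixed by (C). Use the sign patterns $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{+})$, repeating the last sign in the other coordinates.
\item By \S\ref{ss:matrix}, $2[1]+[2]$ is mixed, and so is $3[2]$ for $p\ge4$.
\end{itemize}
Finally consider $2[1]+[j]$ for even $j\ge4$, including $[n]^\pm$. Split off one block and put $E=\CC^{2n-4}$. By Lemma~\ref{lem:schur}, $V_{[1]+[j]}^{\SO(4)}$ contains $S_{[1]+[j]}E$, and hence $\Lambda^{j-1}E$ by contraction. Multiplying by $E\subset V_{[1]}$ gives the type $[1]+[\min(j-1,n-3)]$ of $\so^*(2n-4)$. This is mixed by Lemma~\ref{lem:sostar}. Only listed weights remain.

\emph{Let $n=2p+1\ge5$.} Restrict to $\SO(4p)\times\SO(2)$, and put $E=\CC^{4p}$. The $\SO(2)$-invariants in $V_{[j]}$ are $\Lambda^jE\oplus\Lambda^{j-2}E$ for $j<n$, and $\Lambda^{n-2}E$ for $j=n$. For even $j$ the two summands have invariants of opposite signs, so $[j]$ is mixed. For odd $i,j$, the module $V_{[i]+[j]}$ contains the type $[\min(i,n-2)]+[\min(j,n-2)]$. By Lemma~\ref{lem:sostar} this is mixed, unless $i=j=1$, or $n=5$ and $i,j\ge3$.

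For $n=5$, write characters as $(\chi_1,\chi_2;\chi_0)$, where $w_0$ negates only the first two entries. By (C), $2[3]$ is mixed, using $\pm(1,0;1)$. So is $[3]+[5]^+$, using $(-1,0;-1)$ and $(\frac12,\pm\frac12;\frac12)$, and by duality so is $[3]+[5]^-$. Only listed weights remain.

\subsection{The algebras $\sll(n,\HH)$}

The adjoint weight $\vp_1+\vp_{2n-1}$ is mixed by Lemma~\ref{lem:slH}(a). Subtracting it does not affect the inequalities of Theorem~\ref{thm:M}. So $c_1c_{2n-1}=0$, and by duality we assume $c_{2n-1}=0$. The inequalities then reduce to
\[c_1\le\sum_{j\ge2}t_jc_j,\qquad t_j=\min(j-2,2n-j).\]
We also have $c_1\equiv\sum t_jc_j\bmod2$. Distribute the $c_1$ single boxes among the other columns, serving the odd columns first. This writes $\lambda$ as a sum of pieces $\mu_k$ of two kinds:
\begin{itemize}
\item hooks $h(j,t)$ with $2\le j\le2n-2$, $t\le t_j$ and $t\equiv j\bmod2$;
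\item sums of two odd columns of heights between $3$ and $2n-3$.
\end{itemize}
The pieces are atoms, because weights of odd size and nonzero multiples of $\vp_1$ have no semi-invariants. Every radical subsum lies in $\M$. By Lemma~\ref{lem:slH}, a radical piece must therefore be $\mathsf b=h(n+1,n-1)$, or $2\vp_3$ if $n=3$. Call the other pieces \emph{mobile}.

To each mobile piece attach a set $S_k$ of blocks with $0<|S_k|<n$ and $2|S_k|\equiv|\mu_k|\bmod2n$, in such a way that all blocks are covered equally often. Consecutive arcs of $\mathbb Z/n$ give one such choice. For every choice, Lemma~\ref{lem:ufd} applies to any semi-invariants $f_k$ of characters $\chi_{S_k}$. The group $N$ is transitive on the blocks, and it contains $\mathfrak A_n$ for $n\ge5$. We draw three consequences, valid for every decomposition of $\lambda$ into pieces.

\emph{Each mobile piece has $\delta=1$.} Some element of $N$ moves $S_k$, so it sends the line $\CC f_k$ to one of the other lines. This is impossible if $f_k$ can vary while the others stay fixed.

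\emph{All mobile pieces are equal.} Suppose that $\mu\ne\mu'$ occur, with sets of sizes $s\le s'$. The family of sets attached to $\mu$ is $N$-stable. So it has a member $S$ that is not contained in a given set $S'$ attached to $\mu'$. Exchange an element of $S\setminus S'$ with one of $S'\setminus S$. This gives another valid choice, in which exactly one member of the family attached to $\mu$ has changed. The two families cannot both be stable, since $N$ fixes no proper nonempty subset.

\emph{If $n\ge5$, the sets have size $1$ or $n-1$.} Otherwise all sets of the given size $s$ occur, equally often. Take two of them with $|S\setminus S'|=2$, and exchange one element as above. This changes the multiplicities of exactly four sets. Since $4<\binom ns$, stability is destroyed.

Thus $\lambda=x\mu+y\mathsf b+2z\vp_3$, where $z=0$ unless $n=3$. By Lemma~\ref{lem:slH}, $\mu$ is one of $h(j,j-2)$ with $2\le j\le n$, $\vp_j$ with $j\ge4$ even, $2\vp_3$ or $2\vp_{2n-3}$. For $n\ge5$ only $h(2,0)$, $h(n,n-2)$ and $\vp_{2n-2}$ are possible.

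If $z=0$, and $x=0$ or $\mu=h(j,j-2)$, then $\lambda$ is in the first row of the table for $\sll(n,\HH)$; its middle coordinates form the weight $x\vp_{j-1}$ of $\sll_n$.

Suppose that $n\ge4$, $x>0$ and $\mu$ is not of that form. If $y>0$, move two single boxes from $\mathsf b$ to $\mu$. This produces the mobile piece $h(n+1,n-3)$, with $\delta=n-2\ge2$, which is impossible. So $\lambda=x\mu$. This weight is dual to $x\vp_2$, or else it is one of the additional weights for $n=4$.

For $n=3$, the identity $\mathsf b+2\vp_3=\vp_4+2h(3,1)$ forces $yz=0$. The weights not yet covered are supported in $\{1,4\}$, $\{1,3\}$, $\{2,3\}$ or $\{3,4\}$, and all are listed.

\subsection{Exceptional algebras}

We keep the subgroups $H$ of \S\ref{ss:excPure}. Here $\M$ consists of all radical dominant weights.

\emph{F\,II.} The weight $\vp_3+\vp_4$ is mixed by (A).

\emph{E\,III and E\,IV.} The weight $\vp_2$ is mixed, since $w_0$ has both eigenvalues on the centre of the Lie algebra of $L$. Modulo the root lattice, $\vp_1\equiv\vp_5\equiv-\vp_3\equiv-\vp_6$ has order $3$.

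For E\,IV, the sum of one of $\vp_1,\vp_5$ and one of $\vp_3,\vp_6$ is mixed by (A). The weights $2\vp_1+\vp_5$ and $\vp_1+2\vp_5$ are mixed by Lemma~\ref{lem:ufd}: use $\chi_1,\chi_2,\chi_3$, and give $\chi_2$ to the atom that appears once. With their duals, this leaves the listed weights.

For E\,III, $\vp_4$ is mixed by \eqref{eq:e6}. Write a character as a charge, fixed by $w_0$, followed by a character for $\so(2,8)$. Then $(-2;\pm e_a)$ occurs in $\vp_1$ and $\vp_5$, and $(4;\pm e_1\pm e_2)$ occurs in $\vp_5$. The opposite characters occur in the dual weights. So the sum of one of $\vp_1,\vp_5$ and one of $\vp_3,\vp_6$ is mixed by (A). A sum of three weights among $\vp_1,\vp_5$ that includes $\vp_5$ is mixed by (C), using $(-2;e_1)$, $(-2;e_2)$ and $(4;-e_1-e_2)$. With the duals, this leaves $x\vp_1$ and $x\vp_6$.

\emph{E\,IX.} It suffices to treat the following weights. Each has the indicated extremal weight, padded with zeros, and each of those is mixed for $\so(4,12)$.
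\[\begin{array}{ccccccccc}
\vp_2&\vp_3&\vp_4&\vp_5&\vp_6&\vp_7&\vp_1+\vp_8&2\vp_1&3\vp_8\\
(2,1^4)&(3,1^5)&(5,1^5)&(4,1^4)&(3,1^3)&(2,1^2)&(3,1)&(2^4)&(3,3)
\end{array}\]

\emph{E\,VI and E\,VII.} The monoid $\M$ is generated by $\vp_1,\vp_3,\vp_4,\vp_6$ and the sums of two of $\vp_2,\vp_5,\vp_7$. So it suffices to show that the following are mixed:
\begin{enumerate}
\item[(1)] $\vp_3$, $\vp_4$, and the sums of two of $\vp_2,\vp_5,\vp_7$ other than $2\vp_7$;
\item[(2)] $\vp_1+\vp_6$, $\vp_1+2\vp_7$, $\vp_6+2\vp_7$, $2\vp_6$, $4\vp_7$, and for E\,VI also $3\vp_1$.
\end{enumerate}
Write a weight of $H$ as a $D_6$-weight followed by a spin. The weights $\vp_3$ and $\vp_4$ are conjugate to $(2,1,1;0)$ and $(3,1,1,1;0)$. The weights $\vp_2,\vp_5,\vp_7$ are simultaneously conjugate to $(1,1,1;\frac12)$, $(1,1,1;\frac32)$ and $(1;\frac12)$.

We also use the subgroup $\Spin(8)\cdot\SL_2^3$. The semisimple part of $L$ is $\SL_2^3$ for E\,VI and $\Spin(8)$ for E\,VII. Writing dimensions, we have
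\[V_{\vp_7}=(1;2,2,2)+(8_v;2,1,1)+(8_s;1,2,1)+(8_c;1,1,2).\]
Moreover $S^2V_{\vp_7}=V_{2\vp_7}\oplus V_{\vp_1}$ and $\Lambda^2V_{\vp_7}=V_{\vp_6}\oplus\CC$.

For E\,VI, each weight in (1) has an extremal weight with integer spin and $D_6$-part $(2,1,1)$, $(3,1,1,1)$ or $(2,2,2)$. These are mixed for $\so^*(12)$. Next, $\vp_7$ has no semi-invariants, so $2\vp_7$ is an atom. The decompositions above show that each root of $\Spin(8)$ occurs in $\vp_1$, $2\vp_7$ and $\vp_6$, with multiplicities $1$, $2$ and $3$. So (A), (B) and (C) give (2).

For E\,VII, the characters $(\pm\frac12,\pm\frac12,\pm\frac12)$ occur in $\vp_7$. The character $(1,0,0)$ occurs in $\vp_1$, and twice in $\vp_6$. This gives (2), using for $4\vp_7$ the same four sign patterns as for $\so^*(2n)$.

The character $(\frac12,\frac12,\frac12)$ occurs at least twice in $\vp_2$, which has the $H$-constituents $(1,1,1;\frac12)$ and $(1;\frac12)$. The same holds for $\vp_5$. Indeed, its constituent $(1,1,1;\frac32)$ gives the $\SL_2^3$-type $(2,2,4)$, and the normalizer of $\Spin(8)$ permutes the three factors. So (A) and (B) give the sums in (1). The weight $\vp_3$ is mixed because $(2,1,1)$ is mixed for $\so(2,10)$.

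Finally, the $H$-constituent $(1,1,1,1;2)$ of $V_{\vp_4}$ has sign $+1$. We have $\Lambda^4V_{\vp_7}=V_{\vp_4}\oplus V_{\vp_6}\oplus\CC$, and the last two summands are pure of sign $+1$. By the triality form on $8_v\otimes8_s\otimes8_c$, the $\Spin(8)$-invariants of $\Lambda^4V_{\vp_7}$ contain $(2,2,2)^{\otimes2}$. They therefore contain the type $(3,1,1)$, which has sign $-1$. So $\vp_4$ is mixed, and Theorem~\ref{main} is proved.\qed

\end{document}
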